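\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fq}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\Gal}{\mathrm{Gal}}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{Infinite class field towers ramified at two or three given places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hajir, Maire and Ramakrishna constructed, for each prime $p$, a solvable number field unramified outside $\{p,\infty\}$ with an infinite $p$-class field tower. We show that the field can be taken metabelian, and that $\{p,\infty\}$ can be replaced by $\{p,2\}$ (for $p$ odd) or by any set of three places containing $p$. This gives totally real towers. We also relate the totally real problem for the single prime $2$ to Weber's class number problem.
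\end{abstract}

\maketitle

The root discriminant $|\mathrm{disc}\,L|^{1/[L:\Q]}$ of a number field $L$ does not change along its Hilbert class field tower. So one field with an infinite tower, unramified outside a finite set $S$ of places of $\Q$, yields infinitely many fields unramified outside $S$ of bounded root discriminant. Which sets $S$ support such a family?

Hajir, Maire and Ramakrishna \cite{HMR} settled the case $\infty\in S$. For each prime $p$ they found a solvable field, unramified outside $\{p,\infty\}$, whose $p$-class field tower is infinite. Before their work there were examples for special primes \cite{Schmithals,Schoof} and a conditional infinite family \cite{JM}; see also \cite{Hoelscher} and the discussion of it in \cite{HMR}. Their method was later carried over to $\Z_p$-extensions of fields containing $\mu_p$ in \cite{BKR}.

If $\infty\notin S$, the fields are totally real, and less is known. Applied to tame pro-$2$ extensions of $\Q$, the Golod--Shafarevich inequality gives bounded root discriminant when $S$ contains five odd primes. The constructions with fewer primes that we know of, real or not, require specially chosen primes, as in \cite{Schoof,Leshin}. Our main result removes every condition on three primes, and on two primes if one of them is $2$.

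\begin{Main}\label{A}
Let $S$ be a finite set of places of $\Q$ of one of the following kinds:
\begin{enumerate}[\upshape (i)]
\item $|S|\geq 3$;
\item $|S|=2$, and $S$ contains $2$ or $\infty$;
\item $S=\{p,q\}$ with $p,q$ odd primes, the order of $p$ modulo $q$ is odd, and either this order is less than $(q-1)/2$ or the order of $q$ modulo $p$ is also odd.
\end{enumerate}
Then there is a finite solvable extension $L/\Q$, unramified outside $S$, whose $\ell$-class field tower is infinite for every prime $\ell\in S$.

In particular, for each odd prime $p$ there is an infinite tower of totally real fields with discriminants of the form $2^ap^b$ and with constant root discriminant.
\end{Main}

The theorem of \cite{HMR} is the case $S=\{p,\infty\}$. In that case we can name the field $L$ and make its derived length as small as possible.

\begin{Main}\label{B}
For all but finitely many prime powers $p^s$, the ray class field of $\Q(\zeta_{p^s})$ modulo $(1-\zeta_{p^s})^{p^s+1}$ has an infinite $p$-class field tower. Hence, for each prime $p$, some metabelian extension of $\Q$ unramified outside $\{p,\infty\}$ has an infinite $p$-class field tower. If $p$ is regular, no abelian extension has these properties.
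\end{Main}

The proofs use the cutting method of \cite{Cutting,HMR}. In \cite{HMR} the generators come from the complex places, and the splitting of $p$ comes from the large class numbers of cyclotomic fields. Neither source is available over totally real fields. We obtain generators instead from finite places whose completions contain roots of unity, and we use one prime of $S$ to split another. For three odd primes the difficulty is to find such places at all, since abelian fields need not have any. They are supplied by Proposition~\ref{three}.

One would like Theorem~\ref{A} for $S=\{p\}$; this totally real question is raised in \cite{HMR}. We do not settle it, nor the pairs of odd primes outside (iii). We do show that, for $p=2$ and solvable fields, it is essentially Weber's problem. Weber's conjecture asserts that $B_n=\Q(\zeta_{2^{n+2}})^+$ has class number $h_n=1$ for all $n$; see \cite{FK,GS} for its status.

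\begin{Main}\label{C}
If Weber's conjecture holds, then every totally real solvable field unramified outside $2$ has class number one. If it fails, and no Fermat prime larger than $65537$ divides any $h_n$, then some totally real solvable field unramified outside $2$ has an infinite $2$-class field tower.
\end{Main}

Thus, under Weber's conjecture, the conclusion of Theorem~\ref{A} holds for a set $S$ containing $2$ exactly when $S\neq\{2\}$.

\section{The tools we use}

A real place is unramified in an extension if it stays real. Subgroups of profinite groups are closed, and generation is topological. For a pro-$\ell$ group $G$ we write $d(G)=\dim H^1(G,\fq_\ell)$ and $r(G)=\dim H^2(G,\fq_\ell)$. If a number field has an infinite $\ell$-class field tower, then so does each of its finite extensions.

\subsection{On the groups $G_S^\ell$}

Let $S$ be a finite set of prime numbers, let $\ell\in S$, and let $K$ be a number field with $r_2(K)$ complex places. Write $S(K)$ for the set of places of $K$ above $S$. Let $K_S^\ell$ be the maximal pro-$\ell$ extension of $K$ unramified outside $S(K)$; it is totally real if $K$ is. Put
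$$G_S^\ell(K)=\Gal(K_S^\ell/K),\qquad d_\ell(K)=d(G_S^\ell(K)).$$
For a field $k$, let $\delta_\ell(k)$ be $1$ if $\mu_\ell\subset k$ and $0$ otherwise.

\begin{theo}[Shafarevich, Koch]\label{ranks}
The group $G_S^\ell(K)$ is finitely presented, and
\begin{align*}
d_\ell(K)&\geq 1+r_2(K)-\delta_\ell(K)+\sum_{v\in S(K)}\delta_\ell(K_v),\\
r(G_S^\ell(K))&\leq d_\ell(K)-1-r_2(K).
\end{align*}
\end{theo}

\begin{proof}
See \cite[Theorems 11.5 and 11.8]{Koch} or \cite[\S 10.7]{NSW}.
\end{proof}

By local class field theory, the Galois group of the maximal pro-$\ell$ extension of $K_v$ has generator rank
\begin{equation}\label{local}
\dim K_v^\times/K_v^{\times\ell}=
\begin{cases}
1+\delta_\ell(K_v)&\text{if } v\nmid\ell\infty,\\
1+\delta_\ell(K_v)+[K_v:\Q_\ell]&\text{if } v\mid\ell.
\end{cases}
\end{equation}

\subsection{Cutting with long commutators}

Let $F$ be a free pro-$\ell$ group of rank $d\geq1$, and let $I$ be the augmentation ideal of $\fq_\ell[[F]]$. The depth $\omega(x)$ of $x\in F$ is the supremum of the integers $k$ with $x-1\in I^k$. A commutator of length $k$ has depth at least $k$, and so does an $\ell^k$-th power.

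\begin{theo}[Golod--Shafarevich, Vinberg \cite{Vinberg}]\label{GSV}
Let $\rho_1,\dots,\rho_r\in F$ have depth at least $2$. If the quotient of $F$ by the normal subgroup they generate is finite, then $1-dt+\sum_i t^{\omega(\rho_i)}>0$ for $0<t<1$. In particular $r(G)>d(G)^2/4$ for every nontrivial finite $\ell$-group $G$.
\end{theo}

In \cite{HMR} the decomposition groups are made abelian and then finite. We only make them nilpotent, which costs arbitrarily little. This is the device by which Golod \cite{Golod} built infinite $d$-generator groups whose $(d-1)$-generator subgroups are finite; see also \cite{Ershov}.

\begin{prop}\label{cut}
Let $n=\max_{v\mid\ell}[K_v:\Q_\ell]$ and assume that $d_\ell(K)>n+3$. Then $K_S^\ell/K$ has an infinite Galois subextension in which the decomposition groups at $S(K)$ are finite. Moreover, it has a finite Galois subextension $L/K$ such that $L$ has an infinite $\ell$-class field tower.
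\end{prop}

\begin{proof}
Put $d=d_\ell(K)$ and $m=n+2$, and choose $t$ with $1/(d-1)<t<1/m$. By Theorem~\ref{ranks}, $G_S^\ell(K)$ has a minimal presentation $F\to G_S^\ell(K)$ with at most $d-1$ relations, and
$$1-dt+(d-1)t^2=(1-t)\bigl(1-(d-1)t\bigr)<0.$$
For each $v\in S(K)$, use \eqref{local} to choose $m$ elements of $F$ whose images generate a decomposition group at $v$. Fix $k\geq2$. Add as relations the $m^k$ left-normed commutators of length $k$ in these $m$ elements, and the $\ell^k$-th powers of the $m$ elements. Let $\Gamma$ be the resulting quotient.

The new relations contribute at most $|S(K)|(m^k+m)t^k$ to the sum in Theorem~\ref{GSV}. This tends to $0$, so $\Gamma$ is infinite for large $k$. Each chosen decomposition group in $\Gamma$ is nilpotent and generated by finitely many elements of finite order, hence is finite.

Choose an open normal subgroup of $\Gamma$ meeting these finitely many finite groups trivially. It is the Galois group of an infinite unramified pro-$\ell$ extension of its fixed field $L$.
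\end{proof}

\subsection{On a tame pro-$2$ group}\label{tame}

Let $p,q,r$ be distinct odd primes, and let $\mathcal G$ be the Galois group of the maximal pro-$2$ extension of $\Q$ unramified outside $\{p,q,r,\infty\}$. Then $d(\mathcal G)=3$. Fix a surjection $F\to\mathcal G$ with $F$ free pro-$2$ of rank $3$.

For $\ell\in\{p,q\}$, the maximal pro-$2$ quotient of $G_{\Q_\ell}$ is $\langle\tau,\sigma\mid\sigma\tau\sigma^{-1}=\tau^\ell\rangle$, where $\tau$ generates inertia. Let $x_\ell,y_\ell\in F$ lift the images of $\tau,\sigma$ in $\mathcal G$, and put $\rho_\ell=y_\ell x_\ell y_\ell^{-1}x_\ell^{-\ell}$. Let $c\in F$ lift a complex conjugation. The next lemma is a form of Koch's presentation \cite[Chapter 11]{Koch}. We include the proof because it matters which local relation is left out.

\begin{lemm}\label{pres}
The kernel $R_0$ of $F\to\mathcal G$ is normally generated by $\rho_p$, $\rho_q$ and $c^2$.
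\end{lemm}

\begin{proof}
If not, these elements lie in a subgroup $R_1$ of index $2$ in $R_0$ that is normal in $F$. Then $F/R_1$ is a central extension of $\mathcal G$ by $\Z/2$. It does not split, since it has three generators.

Its class in $H^2(G_\Q,\Z/2)=\mathrm{Br}(\Q)[2]$ vanishes at $p$, $q$ and $\infty$, because the local relations hold in $F/R_1$. It also vanishes at every unramified prime. By reciprocity it vanishes at $r$, and so it is zero. Thus $G_\Q\to\mathcal G$ lifts to $F/R_1$. The extension comes from a finite quotient of $\mathcal G$, so we may take the lift ramified at finitely many primes.

At a prime outside $\{p,q,r\}$, the lift is an unramified homomorphism times a character of order at most $2$. After a twist by a Dirichlet character of order at most $2$, it is therefore unramified at all such primes. It then factors through $\mathcal G$ and splits the extension, a contradiction.
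\end{proof}

\section{Proofs}

\subsection{One prime and infinity}

\begin{prop}\label{ray}
Let $K=\Q(\zeta_{p^s})$ with $p^s>2$. Let $n$ be its degree, $h$ its class number, and $\p=(1-\zeta_{p^s})$. If $h\geq 4+(n+4)(n+6)/2$, then the ray class field $L$ of $K$ modulo $\p^{p^s+1}$ has an infinite $p$-class field tower.
\end{prop}

\begin{proof}
Put $k=K_\p$ and $E=\mathcal O_K^\times$. The space $k^\times/k^{\times p}$ has dimension $n+2$, while $E/E^p$ has dimension $n/2$. Choose a subspace $X\subset k^\times/k^{\times p}$ of dimension $n/2$ containing the image of $E$. It corresponds to an elementary abelian extension $k'/k$ of rank $m=n/2+2$.

For each place $w\mid\p$ of $L$, the extension $k'L_w/L_w$ is unramified. Indeed, a unit of $k$ acting trivially on $L_w$ lies in $E\cdot(1+\p^{p^s+1})$. Since $p^s=pn/(p-1)$, the group $1+\p^{p^s+1}$ consists of $p$-th powers. So this unit also acts trivially on $k'$.

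As in \cite{HMR}, pass to the Hilbert class field $H\subset L$ of $K$. The ideal $\p$ is principal, so $H$ has $h$ places above $p$, each with completion $k$. Take $S=\{p\}$. By Theorem~\ref{ranks}, the group $G_S^p(H)$ has $d\geq h+hn/2$ generators and at most $d-1-hn/2$ relations.

Choose generators $z_1,\dots,z_{n+2}$ of the maximal pro-$p$ quotient of $G_k$ so that the last $n/2$ correspond to a basis of $X$. At each place of $H$ above $p$, cut $G_S^p(H)$ by these last $n/2$ generators, and by the $b=m(m+1)/2$ elements
$$z_i^p\quad(i\leq m),\qquad [z_i,z_j]\quad(i<j\leq m).$$
Call the quotient $\Gamma=\Gal(M/H)$. The completions of $M$ above $\p$ lie in $k'$, so $ML/L$ is unramified. It remains to see that $\Gamma$ is infinite.

Only $hn/2$ of the new relations can lie outside the Frattini subgroup, so $d(\Gamma)\geq h$. We have presented $\Gamma$ with $d$ generators and at most $d-1+hb$ relations, so $r(\Gamma)\leq d(\Gamma)-1+hb$. If $\Gamma$ were finite, Theorem~\ref{GSV} would give
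$$(h-2)^2\leq(d(\Gamma)-2)^2<4hb.$$
Then $h<4+4b=4+(n+4)(n+6)/2$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The relative class number satisfies $\log h^-\sim\frac14n\log p^s$ as $p^s\to\infty$ \cite[Theorem 4.20]{Washington}. So Proposition~\ref{ray} applies to all but finitely many $p^s$. The modulus is Galois stable, so $L/\Q$ is Galois and metabelian. For example, one may take $p^s=128$ or $81$, where $h^-=359057$ and $2593$ respectively.

An abelian field unramified outside $\{p,\infty\}$ lies in some $\Q(\zeta_{p^s})$, which is totally ramified over it at $p$. Its class number therefore divides that of $\Q(\zeta_{p^s})$. For regular $p$ the latter is prime to $p$ \cite[Corollary 10.5]{Washington}.
\end{proof}

\subsection{Using one prime to split another}

Let $S$ be a finite set of at least two prime numbers. Call a number field $K$ \emph{admissible} if it is totally real, unramified outside $S$, and Galois over $\Q$ with solvable group. For $p\in S$, let $g_p(K)$ be the number of places of $K$ above $p$, and $n_p(K)$ their common local degree. Call $p$ \emph{good for $K$} if the completions of $K$ above $p$ contain $\mu_\ell$ for every $\ell\in S$. A good prime stays good in larger admissible fields.

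For $K$ admissible and $\ell\in S$, Theorem~\ref{ranks} reads
\begin{equation}\label{real}
d_\ell(K)\geq
\begin{cases}
1+\sum_{v\in S(K)}\delta_\ell(K_v)&\text{if $\ell$ is odd},\\
|S(K)|&\text{if }\ell=2.
\end{cases}
\end{equation}
So if $p$ is good for $K$, then
\begin{equation}\label{good}
d_p(K)\geq g_p(K),\qquad d_q(K)\geq g_p(K)+1\quad\text{for } q\in S\setminus\{p\}.
\end{equation}
Let $K[q]$ be the maximal elementary abelian subextension of $K_S^q/K$. It is admissible, of degree $q^{d_q(K)}$ over $K$. For $p\neq q$, formula \eqref{local} gives
\begin{equation}\label{split}
n_p(K[q])\leq q^2\,n_p(K),\qquad g_p(K[q])\geq q^{d_q(K)-2}\,g_p(K).
\end{equation}

\begin{prop}\label{pingpong}
Suppose that $K$ is admissible, that $p\in S$ is good for $K$, and that $d_q(K)\geq3$ for some $q\in S\setminus\{p\}$. Then some admissible field has an infinite $\ell$-class field tower for every $\ell\in S$.
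\end{prop}

\begin{proof}
Put $K_0=K$ and $K_{i+1}=K_i[q]$, and write $g_i=g_p(K_i)$, $n_i=n_p(K_i)$. By \eqref{split} we have $g_1\geq2$. By \eqref{good} and \eqref{split},
$$g_{i+1}\geq q^{g_i-1}g_i,\qquad \frac{g_{i+1}}{n_{i+1}}\geq q^{g_i-3}\,\frac{g_i}{n_i}.$$
The first inequality shows that $g_i\to\infty$, and then the second shows that $g_i/n_i\to\infty$. Hence $d_p(K_i)\geq g_i>n_i+3$ for some $i$.

Apply Proposition~\ref{cut} to $K_i$ with $\ell=p$. We get an infinite totally real pro-$p$ extension of $K_i$, unramified outside $S$, with bounded local degrees above $S$. It has finitely many conjugates over $\Q$; let $M$ be their compositum. Then $M$ is an infinite union of admissible fields, and its local degrees above $S$ are bounded by some integer $D$.

Choose an admissible $K'$ with $K_i\subset K'\subset M$ and $[K':\Q]>D(D+3)$. For every $\ell\in S$, \eqref{good} gives
$$d_\ell(K')\geq g_p(K')>D+3\geq n_\ell(K')+3.$$
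So Proposition~\ref{cut} provides, for each $\ell\in S$, a totally real $\ell$-extension $L_\ell/K'$, unramified outside $S$, with an infinite $\ell$-class field tower. The compositum of the $L_\ell$ and of their conjugates is the required field.
\end{proof}

\begin{coro}\label{twoplaces}
The conclusion of Proposition~\ref{pingpong} holds if the primes of $S$ are odd and some admissible field $K$ has at least two places lying above good primes.
\end{coro}

\begin{proof}
By \eqref{real}, $d_q(K)\geq3$ for every $q\in S$.
\end{proof}

\begin{coro}\label{two}
The conclusion of Proposition~\ref{pingpong} holds for $S=\{2,p\}$, where $p$ is any odd prime.
\end{coro}

\begin{proof}
Choose $a\geq2$ with $p\not\equiv-1\pmod{2^a}$. Then $-1$ is not a power of $p$ modulo $2^a$. Indeed, $-1$ is not a square in the $2$-group $(\Z/2^a)^\times$, and its only root of odd order is itself. So complex conjugation is not in the decomposition group of $p$ in $\Q(\zeta_{2^ap})$. Hence $p$ is good for $K=\Q(\zeta_{2^ap})^+$.

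Let $w$ be a place of $K$ above $2$. By \eqref{real}, $\Gal(K[p]/K)$ has rank at least $2+\delta_p(K_w)$. By \eqref{local}, the decomposition group of $w$ in it has rank at most $1+\delta_p(K_w)$. So $K[p]$ has at least two places above $2$, and at least three above $S$. Now \eqref{real} gives $d_2(K[p])\geq3$, and Proposition~\ref{pingpong} applies to $K[p]$ with $q=2$.
\end{proof}

\subsection{Three odd primes}

For some sets, such as $\{5,13,37\}$, no prime is good for any abelian admissible field. We show that nonabelian $2$-extensions always make up for this.

\begin{prop}\label{three}
Let $S=\{p,q,r\}$ consist of three odd primes. Then at least one of $p$ and $q$ is good for some admissible field.
\end{prop}

\begin{proof}
Suppose that neither is. We will contradict the finiteness of ray class groups.

Keep the notation of \S\ref{tame}, and put $M=\Q_S^2$ and $\Gamma=\Gal(M/\Q)=F/R$. Since $\Gamma$ is the quotient of $\mathcal G$ by the complex conjugations, Lemma~\ref{pres} shows that $R$ is normally generated by $\rho_p$, $\rho_q$ and $c$. Let $A$ be the largest subfield of $\Q(\zeta_r)$ of $2$-power degree. It is cyclic and imaginary. Its real subfield $k$ lies in $M$, so $[MA:M]=2$. For $\ell\in\{p,q\}$, put $F_\ell=\langle x_\ell,y_\ell\rangle\subset F$.

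\smallskip
\emph{Step 1: the decomposition groups.}
Let $\ell\in\{p,q\}$. The places above $\ell$ do not split in $MA/M$. Otherwise, for some finite Galois subfield $M_0\subset M$, the completions of $M_0$ above $\ell$ would contain $A$. Since $\Q(\zeta_{pqr})=A\cdot\Q(\zeta_{pqr})^+$, the prime $\ell$ would then be good for $M_0\cdot\Q(\zeta_{pqr})^+$.

So some element $\tau^i\sigma^j$ of the local group, with $i,j\in\Z_2$, acts trivially on $M$ and as complex conjugation on $A$. Now $\tau$ acts trivially on $A$. Therefore, if $f_\ell$ is the order of $\sigma$ on $k$, then $\sigma$ has order $2f_\ell$ on $A$, and $j/f_\ell\in\Z_2^\times$. Raising our element to the power $f_\ell/j$, we may assume that $j=f_\ell$. We obtain an element
$$z_\ell=x_\ell^{i_\ell}y_\ell^{f_\ell}\in R\cap F_\ell$$
that acts nontrivially on $A$.

It follows that $y_\ell^{f_\ell}$ commutes with $x_\ell$ in $\Gamma$. So the order $e_\ell$ of $x_\ell$ in $\Gamma$ is finite and divides $\ell^{f_\ell}-1$. The image of $F_\ell$ in $\Gamma$ has order exactly $e_\ell f_\ell$. Also $e_\ell\geq2$, because $M$ contains $\sqrt\ell$ if $\ell\equiv1\pmod 4$, and contains the real subfield of $A(\sqrt{-\ell})$ otherwise.

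By symmetry, assume that $f_q\leq f_p$. Write $x,y,e,f$ for $x_q,y_q,e_q,f_q$.

\smallskip
\emph{Step 2: a change of relations.}
The $\fq_2$-space $R/R^2[R,F]$ is spanned by $\rho_p$, $\rho_q$ and $c$. The action on $A$ defines a linear form on it that vanishes on $\rho_p$ and $\rho_q$ but not on $z_p$. Hence $\rho_p$, $\rho_q$ and $z_p$ also span. So $R$ is normally generated in $F$ by $R\cap F_p$ and $\rho_q$.

Let $N$ be the subgroup of $F$ fixing $k$, and put $n=[F:N]$. It is normal and contains $R$ and $x$. Choose a set $T\subset F$ of $n/f$ elements such that the $ty^j$, with $t\in T$ and $0\leq j<f$, represent $F/N$. Put
$$u_{t,j}=(ty^j)\,x\,(ty^j)^{-1}\in N,\qquad \rho_{t,j}=(ty^j)\,\rho_q\,(ty^j)^{-1}=u_{t,j+1}\,u_{t,j}^{-q}.$$
Let $R'\subset R$ be the normal subgroup of $N$ generated by
\begin{enumerate}[(a)]
\item all $F$-conjugates of $R\cap F_p$;
\item the $\rho_{t,j}$ with $t\in T$ and $0\leq j\leq f-2$;
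\item the $u_{t,0}^e$ with $t\in T$.
\end{enumerate}
We claim that $R'=R$. As a normal subgroup of $N$, the group $R$ is generated by (a), (b) and the $\rho_{t,f-1}$. We have $y^f=x^{-i_q}z_q$ with $z_q\in R$, and $x\in N$. Therefore $u_{t,f}\equiv u_{t,0}$ modulo $[R,N]$. Using (b), then (c) and $e\mid q^f-1$, we find
$$\rho_{t,f-1}\equiv u_{t,0}^{\,1-q^f}\equiv1\pmod{R'[R,N]}.$$
Thus $R=R'[R,N]$. Since $N$ is a pro-$2$ group, $R=R'$.

\smallskip
\emph{Step 3: a count of dimensions.}
Choose an open normal subgroup $U$ of $F$, with $R\subset U\subset N$, such that the finite images of $F_p$ and $F_q$ in $\Gamma$ inject into $F/U$. Put $m=[F:U]$. By Schreier's formula, the space $W=U^{\rm ab}\otimes_{\Z_2}\Q_2$ has dimension $2m+1$. The group $F/U$ acts on it by conjugation.

The group $(U/R)^{\rm ab}$ is the Galois group of an abelian pro-$2$ extension of a number field, ramified only at finitely many odd primes. By class field theory it is finite. So the image of $R$ spans $W$. By Step 2, $W$ is then spanned by the $N$-conjugates of (a), (b) and (c). We bound the three contributions.

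\begin{enumerate}[(a)]
\item The group $R\cap F_p=U\cap F_p$ is normal of index $e_pf_p$ in the two-generator group $F_p$. So it is generated by $e_pf_p+1$ elements. Its span in $W$ is stable under $F_pU$, and so has at most $m/(e_pf_p)$ translates under $F$. The contribution is at most $m+m/(e_pf_p)$.
\item There are $(f-1)n/f$ elements, each with at most $[N:U]=m/n$ translates under $N$. The contribution is at most $m-m/f$.
\item There are $n/f$ elements. The element $u_{t,0}^e$ is fixed by $u_{t,0}$, which has order $e$ in $N/U$. So it has at most $m/(ne)$ translates under $N$. The contribution is at most $m/(ef)$.
\end{enumerate}
Adding up,
$$2m+1\leq 2m+m\left(\frac1{e_pf_p}+\frac1{e_qf_q}-\frac1{f_q}\right).$$
But $e_p,e_q\geq2$ and $f_p\geq f_q$, so the bracket is at most $0$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Theorem~\ref{B} treats $\{p,\infty\}$, and Corollary~\ref{two} treats $\{2,p\}$.

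Let $S$ consist of three odd primes. Applying Proposition~\ref{three} to each pair in $S$, we see that at least two primes of $S$ are good for some admissible field. Both are good for a compositum, and Corollary~\ref{twoplaces} applies.

If $S$ satisfies (i) or (ii), each prime $\ell\in S$ belongs to a subset of $S$ of one of the three types just treated. We take the compositum of the corresponding fields.

In case (iii), let $K=\Q(\zeta_{pq})^+$, and let $f$ be the order of $p$ modulo $q$. As $f$ is odd, complex conjugation is not in the decomposition group of $p$ in $\Q(\zeta_{pq})$. So $p$ is good for $K$, and $g_p(K)=(q-1)/(2f)$. By hypothesis, either $g_p(K)\geq2$ or $q$ is also good for $K$. Corollary~\ref{twoplaces} applies in both cases.
\end{proof}

\subsection{The prime $2$ alone}

\begin{proof}[Proof of Theorem~\ref{C}]
The only real quadratic field unramified outside $2$ is $\Q(\sqrt2)$. So every totally real Galois $2$-extension of $\Q$ unramified outside $2$ is cyclic, and lies in $B_\infty=\bigcup B_n$. In particular each $h_n$ is odd, as Weber showed.

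Assume Weber's conjecture. Let $L/\Q$ be totally real, solvable and unramified outside $2$, and write $L\cap B_\infty=B_n$. If $L\neq B_n$, then $L$ contains a cyclic extension of $B_n$ of prime degree $\ell$. By the previous paragraph, $\ell$ is odd. The residue field of $B_n$ at $2$ is $\fq_2$, so this extension is unramified, which contradicts $h_n=1$. Thus $L=B_n$, and $L$ has class number one.

Now let $n$ be minimal with $h_n>1$; then $n\geq2$. Since $h_{n-1}=1$, the involution of the cyclic group $\Gal(B_n/\Q)$ inverts every ideal class. Since $h_n$ is odd, $\Gal(B_n/\Q)$ then acts freely on the nontrivial classes. So $h_n\equiv1\pmod{2^n}$.

Suppose that $h_n=2^n+1$. Then all nontrivial classes are conjugate, so $h_n$ is a power of a prime $\ell$. As $\ell-1$ divides $2^n$, this is a Fermat prime. Fukuda and Komatsu \cite{FK} proved that no prime below $10^9$ divides any $h_n$. So $\ell>65537$, which we have excluded.

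Hence $h_n\geq2^{n+1}+1>2^n+3$. The prime of $B_n$ above $2$ is principal. So the Hilbert class field $H$ of $B_n$ has $h_n$ places above $2$, each of local degree $2^n$. With $S=\{2\}$, Theorem~\ref{ranks} gives $d_2(H)\geq h_n$, and Proposition~\ref{cut} applies to $H$. The Galois closure over $\Q$ of the resulting field has the required properties.
\end{proof}

\begin{rema}
Let $K/\Q$ be Galois and totally imaginary, with $\mu_p\subset K$ and with $g$ places of local degree $n$ above $p$. For $S=\{p\}$, Theorem~\ref{ranks} gives $d_p(K)\geq g(n/2+1)$. So Proposition~\ref{cut} applies as soon as $g\geq3$. The corresponding step of \cite{HMR} asks for $g\geq8$.
\end{rema}

\begin{rema}
Step 3 of Proposition~\ref{three} uses the principle that a relation which is an $e$-th power counts for only $1/e$ in a suitable subgroup of finite index. This is familiar in group theory; see for instance \cite{SP}.
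\end{rema}

\end{document}
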